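\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ol}{\overline}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

\title[Largest convex hull of a space arc]{Largest convex hull of a space arc\\ without tritangent support planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the convex hull of an arc of length $L$ in Euclidean $3$-space has volume at most $L^3/(18\sqrt3\,\pi)$, provided that the arc and its chord form a simple closed curve on the boundary of the hull with no tritangent support planes. Equality holds only for one turn of a helix. This extends a 1949 theorem of Egerv\'ary. The proof rests on a sharp isoperimetric inequality for cones over ruled disks, which holds for every rectifiable arc. The problem for arbitrary arcs is not settled here; for these we give a bound within $7\%$ of the conjectured one.
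\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{chord} of an arc $\gamma$ in $\R^3$ is the line segment which joins its end points. Let $\ol\gamma$ be the closed curve formed by $\gamma$ and its chord. If two points set out together on $\ol\gamma$, and travel in opposite directions until they meet again, then the segment between them generates a \emph{ruled disk} spanning $\ol\gamma$. The points may pause, and the disk need not be embedded. We call a plane \emph{tritangent} if it meets $\gamma$ in three or more points, where the two end points of $\gamma$ together count as one. Our main result is:

\begin{thm}\label{thm:main}
Let $\gamma$ be a rectifiable arc of length $L$ in $\R^3$, and $V$ be the volume of its convex hull $K$. Suppose that $\partial K$ is covered by two ruled disks spanning $\ol\gamma$. Then
\begin{equation}\label{eq:main}
V\leq \frac{L^3}{18\sqrt3\,\pi}.
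\end{equation}
In particular, \eqref{eq:main} holds if $\ol\gamma$ is simple, lies on $\partial K$, and no support plane of $K$ is tritangent. Equality holds if and only if $\gamma$ is one turn of a circular helix with radius $L/(\sqrt6\,\pi)$ and height $L/\sqrt3$.
\end{thm}

The problem of maximizing the volume of the convex hull of a curve of given length goes back to Bonnesen and Fenchel \cite{bf}; see also \cite[A28]{cfg}. It belongs to the group of extremal problems studied by Zalgaller \cite{zalgaller}, of which the inradius problem for closed curves was solved by Ghomi and Wenk \cite{gw1,gw2}. Inequality \eqref{eq:main} is expected to hold for all arcs. Egerv\'ary \cite{egervary} proved it for arcs which meet every plane in at most three points. Schoenberg \cite{schoenberg} and Nudel'man \cite{nudelman} obtained higher dimensional results under the analogous condition, and Melzak \cite{melzak} treated closed space curves under symmetry assumptions. See \cite{tilli} for estimates on general connected sets, and \cite{bmr} for a volume formula for closed curves with four vertices.

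Under Egerv\'ary's condition, $\partial K$ consists of the two cones which join $\gamma$ to its end points. These are ruled disks, so Theorem \ref{thm:main} contains his result. In that case $3V$ is the length of the chord times the area enclosed by the projection of $\gamma$ along the chord, and \eqref{eq:main} reduces to the planar isoperimetric inequality. No such reduction is available in Theorem \ref{thm:main}, where each disk may pair the points of $\ol\gamma$ by an arbitrary monotone rule. For instance, the theorem applies to arcs which meet every plane in at most four points, as long as $\ol\gamma$ is simple and lies on $\partial K$ (Note \ref{note:four}).

We will estimate the two disks separately. Place the origin $o$ at the midpoint of the chord, and let $\cone(D)$ be the union of the segments which join $o$ to points of a set $D$.

\begin{thm}\label{thm:cone}
Let $\gamma$ be any rectifiable arc of length $L$ in $\R^3$, and $D$ be any ruled disk spanning $\ol\gamma$. Then
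$$
\vol\big(\cone(D)\big)\leq \frac{L^3}{36\sqrt3\,\pi}.
$$
\end{thm}

After checking that the absence of tritangent support planes yields two ruled disks (Section \ref{sec:disks}), we bound the volume of $\cone(D)$ in terms of a moving triangle with one vertex at $o$ (Section \ref{sec:sweeps}). Next we \emph{fold} this motion into the plane, keeping the shape of the triangle at each instant (Section \ref{sec:folding}). This step was suggested by the unfolding of inspection curves in \cite{gw1,gw2}. That operation preserves length, whereas ours loses length, and the loss controls the volume. In the plane, the rate of change of the area of the triangle turns out to be an average of an antisymmetric kernel, whichever ruled disk is chosen. Together with Wirtinger's inequality this gives the sharp constant (Section \ref{sec:area}), and both theorems follow (Section \ref{sec:proof}).

We have not been able to remove the hypothesis on $\partial K$ from Theorem \ref{thm:main}. So \eqref{eq:main} remains open in general, both when $K$ has further triangular faces and when $\ol\gamma$ enters the interior of $K$. The Appendix contains an elementary bound which shows that no arc can exceed \eqref{eq:main} by $7\%$.

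\section{Ruled Disks}\label{sec:disks}

We write $[x,y,z]$ for the determinant of three vectors in $\R^3$, and $x\times y$ for the cross product, which is a scalar when $x,y\in\R^2$. The segment joining $x$ and $y$ is denoted by $xy$. We assume that $\gamma\colon[0,L]\to\R^3$ has unit speed, and set $p:=\gamma(0)$, $q:=\gamma(L)$, and $\ell:=L+|p-q|$. Then $\ol\gamma\colon\R\to\R^3$ is the $\ell$-periodic map which agrees with $\gamma$ on $[0,L]$ and traces $qp$ with unit speed on $[L,\ell]$. A \emph{ruled disk} spanning $\ol\gamma$ is a set
\begin{equation}\label{eq:disk}
D=\bigcup_{\tau\in[0,\ell]}\ol\gamma\big(s(\tau)\big)\,\ol\gamma\big(t(\tau)\big),
\end{equation}
where $s$ is nondecreasing, $t$ is nonincreasing, and $t(\tau)-s(\tau)=\ell-\tau$.

A \emph{chain} is a family of closed intervals which is totally ordered by inclusion. Every chain of intervals of length at most $\ell$ is part of a family $[s(\tau),t(\tau)]$ as above. Indeed the end points of the intervals are monotone $1$-Lipschitz functions of their length. So we may pass to the closure of the chain, add an interval of length $\ell$ and one of length $0$, and interpolate linearly across the gaps.

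\begin{prop}\label{prop:disks}
Suppose that $K=\conv(\gamma)$ has interior points, $\ol\gamma$ is simple and lies on $\partial K$, and no support plane of $K$ is tritangent. Then $\partial K$ is covered by two ruled disks spanning $\ol\gamma$.
\end{prop}

\begin{proof}
The intersection of $K$ with a support plane is the convex hull of the points of $\gamma$ in that plane. So it is a point, a segment, or a triangle with vertices $p$, $q$, $\gamma(r)$, and it meets $\gamma$ only at its vertices. By a \emph{ruling} we mean a segment $\gamma(s)\gamma(t)\subset\partial K$, $s<t$, other than $pq$. We identify it with the interval $[s,t]$. A support plane at a relative interior point of a segment in $\partial K$ contains the whole segment. It follows that the relative interiors of the rulings are disjoint from $\ol\gamma$ and from each other.

Let $\Omega$ be one of the two components of $\partial K\setminus\ol\gamma$. From now on we consider only the rulings in the topological disk $\cl(\Omega)$. Since they do not cross, any two of the corresponding intervals either are nested or have disjoint interiors. A ruling $[s,t]$ separates $\Omega$ into an \emph{inner} side, adjacent to $\gamma((s,t))$, and an \emph{outer} side. At most one of the triangles above lies in $\cl(\Omega)$, since each of them is adjacent to $pq$. Every point of $\Omega$ lies on a ruling or in that triangle.

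Suppose that $I_1$, $I_2$ are rulings whose intervals have disjoint interiors. The rulings which contain $I_1$ and miss the interior of $I_2$ form a chain. The closure $J$ of their union is again a ruling, since $\cl(\Omega)$ is closed. Let $y_k\in\Omega$ converge to the midpoint $y$ of the segment $J$ from its outer side.

We claim that only finitely many $y_k$ lie on rulings. Otherwise a subsequence of these rulings, $J_k$, converges to a segment in $\partial K$ which passes through $y$ and ends on $\gamma$. This segment can only be $J$. Since $\gamma$ is injective, the intervals $J_k$ converge to the interval $J$. For large $k$, then, $J_k$ overlaps $J$. So it properly contains $J$, because $y_k$ is on the outer side. Furthermore $J_k$ does not contain $I_2$, and therefore misses its interior. This contradicts the definition of $J$. Hence $\cl(\Omega)$ contains a triangle with vertices $p$, $q$, $\gamma(r)$, and $J$ is one of its sides. So $J=[0,r]$ or $J=[r,L]$, which means that $r$ separates $I_1$ from $I_2$.

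Consequently, if $\cl(\Omega)$ contains no triangle, then the rulings form a chain. If it contains a triangle, then each ruling lies in $[0,r]$ or in $[r,L]$, and the rulings of either kind form a chain. In this case the intervals
$$
[t,s+\ell]\ \text{ for rulings $[s,t]\subset[0,r]$},\qquad\quad [r,x]\ \text{ for $L\leq x\leq\ell$},
$$
together with the rulings in $[r,L]$, form a single chain. In both cases the segments determined by the chain cover $\Omega$. So $\cl(\Omega)$ lies in a ruled disk.
\end{proof}

\begin{note}\label{note:four}
If $\gamma$ meets every plane in at most four points, then no support plane is tritangent. Indeed such a plane would touch $\gamma$ at two interior points and one more point, so a nearby parallel plane would meet $\gamma$ at least five times. An example is $(\cos t,\sin t,\cos 2t)$, $|t|\leq t_0<\pi$. Here $\ol\gamma$ is simple and lies on $\partial K$, because it projects injectively onto a convex planar curve. Egerv\'ary's condition fails for every $t_0>0$, since the points with parameters $\pm s$, $\pm t$ are coplanar.
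\end{note}

\section{Sweeps}\label{sec:sweeps}

A \emph{sweep} in $\R^3$ or $\R^2$ is a triple $(\gamma,s,t)$, where $\gamma$ is a $1$-Lipschitz curve defined on $[0,1]$ with
$$
\gamma(0)=-\gamma(1),
$$
and $s,t\colon[0,1]\to[0,1]$ are respectively nondecreasing and nonincreasing, with $t(\tau)-s(\tau)=1-\tau$. Thus $s'+|t'|=1$ almost everywhere. The points
$$
a:=\gamma\circ s,\qquad\quad b:=\gamma\circ t
$$
start at the two ends of $\gamma$ and meet at the parameter $m:=s(1)=t(1)$. For $r\neq m$, let $\sigma(r)$ be the first time at which $s$ or $t$ equals $r$, and let $c(r)$ be the value of the other function at that time. For any integrable $f$,
\begin{equation}\label{eq:change}
\int_0^1 f\,dr=\int_0^1\big(s'f(s)+|t'|f(t)\big)\,d\tau.
\end{equation}
Furthermore $\sigma(s(\tau))=\tau$ when $s'(\tau)\neq0$, and $\sigma(t(\tau))=\tau$ when $t'(\tau)\neq0$. So \eqref{eq:change} shows that $\sigma$ preserves Lebesgue measure. The \emph{content} of a sweep in $\R^3$ is
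$$
I:=\int_0^1\Big(\big|[a,b,a']\big|+\big|[a,b,b']\big|\Big)\,d\tau
=\int_0^1\big|[\gamma(r),\gamma(c(r)),\gamma'(r)]\big|\,dr.
$$

Now let $\gamma$ be an arc with $L=1$ and $p=-q$, and $D$ be a ruled disk as in \eqref{eq:disk}. Extend $\gamma$ to a unit speed curve on $\R$ by setting $\gamma(r+1):=-\gamma(r)$. Let $h\colon\R\to\R$ be the nondecreasing function given by $h(x):=\min\{x,1\}$ on $[0,\ell]$ and $h(x+\ell):=h(x)+1$. We call $r_0:=h(s(0))$ the \emph{base point} of $D$. The intervals $[h(s),h(t)]$ shrink from $[r_0,r_0+1]$ to a point. Reparameterizing them by length, and translating by $-r_0$, we obtain a sweep of the arc $\gamma|_{[r_0,r_0+1]}$. We call it the \emph{sweep of $D$}.

\begin{lem}\label{lem:content}
If $I$ is the content of the sweep of $D$, then $\vol(\cone(D))\leq I/6$.
\end{lem}

\begin{proof}
With $s$, $t$ as in \eqref{eq:disk}, set $\ol a:=\ol\gamma\circ s$ and $\ol b:=\ol\gamma\circ t$. Then $\cone(D)$ is the image of the Lipschitz map $(\alpha,\beta,\tau)\mapsto\alpha\ol a(\tau)+\beta\ol b(\tau)$, where $\alpha,\beta\geq0$ and $\alpha+\beta\leq1$. Its Jacobian is $[\ol a,\ol b,\alpha\ol a'+\beta\ol b']$. So, by the area formula,
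$$
\vol\big(\cone(D)\big)\leq\frac16\int_0^\ell\Big(\big|[\ol a,\ol b,\ol a']\big|+\big|[\ol a,\ol b,\ol b']\big|\Big)\,d\tau.
$$
Since $I$ is the same integral for $a:=\gamma\circ h\circ s$ and $b:=\gamma\circ h\circ t$, it suffices to compare the integrands. At each time $\ol b=\lambda b$ for some $|\lambda|\leq1$. While $\ol a$ moves along the chord, $\ol a$ and $\ol a'$ are parallel, and while it moves along $\gamma$, we have $(\ol a,\ol a')=\pm(a,a')$. Thus $|[\ol a,\ol b,\ol a']|\leq|[a,b,a']|$ almost everywhere. The other term is treated in the same way.
\end{proof}

\section{Folding}\label{sec:folding}

We say that two pairs of vectors $(x,y)$, $(\tilde x,\tilde y)$ are \emph{congruent} if $|x|=|\tilde x|$, $|y|=|\tilde y|$, and $|x-y|=|\tilde x-\tilde y|$. First we consider a single step, in which one vector moves and the other one is at rest.

\begin{lem}\label{lem:step}
Let $x,y,w\in\R^3$, and suppose that $(\tilde x,\tilde w)$ is a pair in $\R^2$ congruent to $(x,w)$. Then there exists $\tilde y\in\R^2$ such that $(\tilde y,\tilde w)$ is congruent to $(y,w)$, $|\tilde y-\tilde x|\leq|y-x|$, and
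$$
\big|[x,w,y-x]\big|\leq\sqrt{|x\times w|\,|y\times w|}\;\sqrt{|y-x|^2-|\tilde y-\tilde x|^2}.
$$
\end{lem}

\begin{proof}
If $w=o$, choose $\tilde y$ with $|\tilde y|=|y|$ on a ray from $o$ which contains $\tilde x$. Otherwise, choose $\tilde y$ so that $(\tilde y,\tilde w)$ is congruent to $(y,w)$, and $\tilde x$, $\tilde y$ lie in the same closed half plane bounded by the line $\R\tilde w$. Let $\rho_x$, $\rho_y$ be the distances of $x$, $y$ from the line $\R w$, and $\theta$ be the angle between them about that line. Then
$$
|y-x|^2-|\tilde y-\tilde x|^2=4\rho_x\rho_y\sin^2(\theta/2),\qquad\quad
\big|[x,w,y-x]\big|=|w|\rho_x\rho_y|\sin\theta|.
$$
Since $|\sin\theta|\leq2|\sin(\theta/2)|$, $|w|\rho_x=|x\times w|$, and $|w|\rho_y=|y\times w|$, we are done.
\end{proof}

Iterating this step yields a planar sweep, which we call a \emph{folding} of the original one:

\begin{prop}\label{prop:fold}
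Let $(\gamma,s,t)$ be a sweep in $\R^3$ with content $I$. Then there exists a sweep $(\tilde\gamma,s,t)$ in $\R^2$ such that $(\tilde a,\tilde b):=(\tilde\gamma\circ s,\tilde\gamma\circ t)$ is congruent to $(a,b)$ at all times, and
\begin{equation}\label{eq:fold}
I\leq\int_0^1|g\circ\sigma|\,\sqrt{1-|\tilde\gamma'|^2}\;dr,\qquad\text{where}\quad g:=\tilde a\times\tilde b.
\end{equation}
\end{prop}

\begin{proof}
Fix $n$, and let $s_k,t_k,a_k,b_k$ be the values of $s,t,a,b$ at time $k/n$. Choose a pair $(\tilde a_0,\tilde b_0)$ in $\R^2$ congruent to $(a_0,b_0)$. Applying Lemma \ref{lem:step} successively to the steps
$$
(a_k,b_k)\longrightarrow(a_{k+1},b_k)\longrightarrow(a_{k+1},b_{k+1}),
$$
we obtain pairs $(\tilde a_k,\tilde b_k)$ congruent to $(a_k,b_k)$. In particular $\tilde a_0=-\tilde b_0$ and $\tilde a_n=\tilde b_n$. The points $s_k$, $t_k$ partition $[0,1]$ into intervals of length at most $1/n$, one for each step. Let $\gamma_n$ be the piecewise linear interpolant of $\gamma$ at these points, and $\tilde\gamma_n$ be the piecewise linear curve with $\tilde\gamma_n(s_k)=\tilde a_k$ and $\tilde\gamma_n(t_k)=\tilde b_k$. By Lemma \ref{lem:step}, $\tilde\gamma_n$ is well defined and $1$-Lipschitz.

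Set $G(r):=|\gamma(r)\times\gamma(c(r))|$. Suppose that $r$ is interior to the interval of a step in which $x$ moves to $y$ while $w$ is at rest. Then $x$, $y$ lie within $1/n$ of $\gamma(r)$, and $w$ lies within $1/n$ of $\gamma(c(r))$. All these vectors have norm at most $1$. So adding the inequalities of Lemma \ref{lem:step} gives
$$
\int_0^1\big|[\gamma(r),\gamma(c(r)),\gamma_n'(r)]\big|\,dr\leq\int_0^1G\sqrt{1-|\tilde\gamma_n'|^2}\;dr+O(1/n).
$$
The left hand side converges to $I$, since $\gamma_n'\to\gamma'$ in $L^1$. After passing to a subsequence, $\tilde\gamma_n$ converges uniformly to a $1$-Lipschitz curve $\tilde\gamma$, and $\tilde\gamma_n'\to\tilde\gamma'$ weakly in $L^2$. Then $(\tilde a,\tilde b)$ is congruent to $(a,b)$ at all times, and so $G=|g\circ\sigma|$. Finally, $v\mapsto\int G\sqrt{1-|v|^2}$ is concave and continuous on the closed convex set $\{|v|\leq1\}\subset L^2$. Thus it is weakly upper semicontinuous, which yields \eqref{eq:fold}.
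\end{proof}

\section{The Area Function}\label{sec:area}

The function $g$ in \eqref{eq:fold} is twice the signed area of the moving triangle. The next estimate is the heart of the argument, because its right hand side does not depend on $s$ or $t$.

\begin{lem}\label{lem:area}
Let $(\tilde\gamma,s,t)$ be a sweep in $\R^2$, $g:=\tilde a\times\tilde b$, and $E:=\int_0^1|\tilde\gamma'|^2$. Then
$$
\int_0^1(g')^2\leq\frac{E^2}{16}.
$$
\end{lem}

\begin{proof}
Set $T:=\tilde\gamma'$ and $\phi(r):=T(r)\times\tilde\gamma(c(r))$. Then $g'=s'\phi(s)+|t'|\phi(t)$ almost everywhere. So \eqref{eq:change} gives $\int\phi\cdot(g'\circ\sigma)=\int(g')^2$. Since $\sigma$ preserves measure, it follows that
\begin{equation}\label{eq:one}
\int_0^1\phi^2-\int_0^1(g')^2=\int_0^1(\phi-g'\circ\sigma)^2\geq0.
\end{equation}
Next, since $\tilde\gamma(0)=-\tilde\gamma(1)$,
$$
\tilde\gamma(c(r))=\frac12\int_0^1\kappa(r,x)T(x)\,dx,\qquad\text{where}\quad\kappa(r,x):=\sgn\big(c(r)-x\big).
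$$
Note that $\kappa=\pm1$ almost everywhere. We claim that $\kappa$ is symmetric almost everywhere. If $r,x<m$, then $c(r)\geq m$, and so $\kappa(r,x)=1$. Likewise, $\kappa(r,x)=-1$ if $r,x>m$. If $r<m<x$, then
$$
\kappa(r,x)=\sgn\big(t(\sigma(r))-t(\sigma(x))\big),\qquad
\kappa(x,r)=\sgn\big(s(\sigma(x))-s(\sigma(r))\big).
$$
By monotonicity of $s$ and $t$, whenever these are nonzero we have
\begin{equation}\label{eq:kappa}
\kappa(r,x)=\kappa(x,r)=\sgn\big(\sigma(x)-\sigma(r)\big),
\end{equation}
which proves the claim. Consequently
$$
F(r,x):=\kappa(r,x)\,T(r)\times T(x)
$$
is antisymmetric, and $\int_0^1F(r,x)\,dx=2\phi(r)$. In particular $\int\phi=0$. Expanding the square now shows that
\begin{equation}\label{eq:two}
\iint F^2-8\int_0^1\phi^2=\iint\big(F(r,x)-2\phi(r)+2\phi(x)\big)^2\,dr\,dx\geq0.
\end{equation}
Finally, the matrix $M:=\int_0^1T\otimes T$ is positive semidefinite with trace $E$. Thus
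\begin{equation}\label{eq:three}
\iint F^2=\iint\big(T(r)\times T(x)\big)^2\,dr\,dx=2\det M\leq\frac{E^2}{2}.
\end{equation}
The lemma follows from \eqref{eq:one}, \eqref{eq:two}, and \eqref{eq:three}.
\end{proof}

We can now find the largest content of a sweep.

\begin{prop}\label{prop:I}
The content of every sweep $(\gamma,s,t)$ in $\R^3$ satisfies
$$
I\leq\frac1{6\sqrt3\,\pi}.
$$
If equality holds, then $s$ or $t$ is constant. Furthermore, in cylindrical coordinates $(\rho,\theta,z)$ about the axis directed from $\gamma(0)$ to $\gamma(1)$, the curve $\gamma$ then satisfies
\begin{equation}\label{eq:profile}
z(r)=\frac{r-1/2}{\sqrt3},\qquad\quad\rho(r)=\frac{\sqrt{2/3}}{\pi}\,\sin(\pi r).
\end{equation}
\end{prop}

\begin{proof}
Let $(\tilde\gamma,s,t)$ be a folding of the sweep, and keep the notation of the last proof. We have $g(0)=g(1)=0$, since $\tilde a(0)=-\tilde b(0)$ and $\tilde a(1)=\tilde b(1)$. So Wirtinger's inequality gives $\|g\|_2\leq\|g'\|_2/\pi$. By \eqref{eq:fold}, the Cauchy--Schwarz inequality, and Lemma \ref{lem:area},
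$$
I\leq\|g\|_2\sqrt{1-E}\leq\frac{E\sqrt{1-E}}{4\pi}\leq\frac1{6\sqrt3\,\pi}.
$$

Suppose that equality holds. Then $E=2/3$, and $g(\tau)=\pm\frac{\sqrt2}{6\pi}\sin(\pi\tau)$ by the equality case of Wirtinger's inequality. By \eqref{eq:three}, $M$ is one third of the identity matrix. By \eqref{eq:one}, $\phi=g'\circ\sigma$ almost everywhere, so each level set of $\phi$ has measure zero. By \eqref{eq:two},
\begin{equation}\label{eq:rank}
T(r)\times T(x)=2\kappa(r,x)\big(\phi(r)-\phi(x)\big)
\end{equation}
almost everywhere.

For $r_1,\dots,r_4\in[0,1]$ write $T_i:=T(r_i)$, $\kappa_{ij}:=\kappa(r_i,r_j)$, and $\phi_{ij}:=\phi(r_i)-\phi(r_j)$. Any four vectors in $\R^2$ satisfy
$$
(T_1\times T_2)(T_3\times T_4)-(T_1\times T_3)(T_2\times T_4)+(T_1\times T_4)(T_2\times T_3)=0.
$$
So by \eqref{eq:rank}, for almost every quadruple,
$$
\kappa_{12}\kappa_{34}\,\phi_{12}\phi_{34}-\kappa_{13}\kappa_{24}\,\phi_{13}\phi_{24}+\kappa_{14}\kappa_{23}\,\phi_{14}\phi_{23}=0.
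$$
The same relation holds identically without the signs $\kappa_{ij}$, and none of the $\phi_{ij}$ vanishes. If three nonzero numbers add up to zero, then this fails after the signs of one or two of them are changed. Hence
\begin{equation}\label{eq:signs}
\kappa_{12}\kappa_{34}=\kappa_{13}\kappa_{24}
\end{equation}
for almost every quadruple.

Assume that $0<m<1$. Since $\sigma$ preserves measure, $\sigma(r)\neq\sigma(x)$ for almost all pairs $r<m<x$, and then some rational number separates these values. So there are sets $A\subset[0,m)$ and $B\subset(m,1]$ of positive measure such that $\sigma(A)$ and $\sigma(B)$ lie on opposite sides of a fixed number. For $r_1,r_2\in A$ and $r_3,r_4\in B$ we have $\kappa_{12}\kappa_{34}=-1$, whereas $\kappa_{13}\kappa_{24}=1$ almost everywhere by \eqref{eq:kappa}. This contradicts \eqref{eq:signs}. So $m=0$ or $m=1$, that is, $s$ or $t$ is constant.

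Reversing the direction of $\gamma$ does not affect \eqref{eq:profile}, so we may assume that $m=1$. Then $s(\tau)=\tau$, and $b$, $\tilde b$ are constant. Choose orthonormal coordinates in $\R^2$ with $\tilde b=(0,|b|)$. By congruence $\tilde\gamma=(\tilde\rho,z)$, where $|\tilde\rho|=\rho$. Thus $g=\pm|b|\tilde\rho$. Since $\int(g')^2=1/36$ and $\int(\tilde\rho')^2=1/3$, we obtain $|b|=1/(2\sqrt3)$, which gives the formula for $\rho$. Finally $\int z'=2|b|=1/\sqrt3$ and $\int(z')^2=1/3$. So $z'\equiv1/\sqrt3$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:cone}}\label{sec:proof}

After rescaling and a translation, we may assume that $L=1$ and $p=-q$. Theorem \ref{thm:cone} is then immediate from Lemma \ref{lem:content} and Proposition \ref{prop:I}.

If $\partial K$ is covered by ruled disks $D_1$ and $D_2$, then $K\subset\cone(D_1)\cup\cone(D_2)$. So Theorem \ref{thm:cone} yields \eqref{eq:main}. The statement on tritangent planes follows from Proposition \ref{prop:disks}, as there is nothing to prove when $V=0$.

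Now suppose that equality holds in \eqref{eq:main}. Then the sweeps of both disks are extremal in Proposition \ref{prop:I}. Extend $\gamma$ to $\R$ as in Section \ref{sec:sweeps}, and let $r_0$ be the base point of $D_1$. By \eqref{eq:profile},
$$
|\gamma(r_0+r)|^2=\frac13\Big(r-\frac12\Big)^2+\frac{2}{3\pi^2}\sin^2(\pi r),\qquad0\leq r\leq1.
$$
So the $1$-periodic function $|\gamma|^2$ fails to be differentiable exactly on $r_0+\Z$. The same applies to $D_2$, and therefore the two base points agree modulo $1$. Furthermore, for each disk, $h\circ s$ or $h\circ t$ is constant with value in $r_0+\Z$.

If $r_0\notin\Z$, it follows that each disk consists of the segments joining $\ol\gamma$ to the point of the original arc with parameter $r_0$ modulo $1$. Then $D_1=D_2$, and Theorem \ref{thm:cone} gives $V\leq1/(36\sqrt3\,\pi)$, which is a contradiction. So $r_0\in\Z$. Thus $\gamma$ itself satisfies \eqref{eq:profile}, and every segment generating $D_1$ or $D_2$ has an end on the chord. Hence $K$ coincides with the union $W$ of the triangles with vertices $p$, $q$, $\gamma(r)$, for $0\leq r\leq1$.

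Since $\gamma$ has unit speed, \eqref{eq:profile} gives $|\theta'|=\pi$ almost everywhere. So, by the area formula,
\begin{equation}\label{eq:W}
\vol(W)\leq\frac{|p-q|}{6}\int_0^1\rho^2|\theta'|\,dr=\frac1{18\sqrt3\,\pi}.
\end{equation}
If $\theta$ is not injective on $(0,1)$, then it assumes every value in some interval at least twice. Two of the triangles with the same value of $\theta$ overlap in a set of positive area, which makes \eqref{eq:W} strict. So $\theta$ is injective, and $\theta(r)=\theta_0\pm\pi r$. Together with \eqref{eq:profile}, this means that the projection of $\gamma$ along its chord traces a circle of radius $1/(\sqrt6\,\pi)$ once with constant speed, while $z$ grows linearly by $1/\sqrt3$. Thus $\gamma$ is the helix in Theorem \ref{thm:main}.

Conversely, for this helix equality holds in \eqref{eq:W}, and $W\subset K$. Furthermore $\ol\gamma$ is simple and lies on a circular cylinder, hence on $\partial K$. A nonzero linear function has at most two critical points along the interior of $\gamma$, while a tritangent support plane would require at least three. So \eqref{eq:main} applies to the helix and is an equality. \qed

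\begin{note}
Convexity played no role in the proof of the inequality. Every bounded set $X\subset\R^3$ lies in $\cone(\partial X)$. So \eqref{eq:main} bounds the volume of any bounded region whose boundary is covered by two ruled disks spanning $\ol\gamma$.
\end{note}

\section*{Appendix: Arbitrary Arcs}

The following estimate measures how much room is left for the arcs not covered by Theorem \ref{thm:main}. It uses only classical tools, and may well be known.

\begin{prop}\label{prop:general}
The convex hull of every arc of length $L$ in $\R^3$ has volume
$$
V\leq\frac{\pi}{288}L^3<1.069\,\frac{L^3}{18\sqrt3\,\pi}.
$$
\end{prop}

\begin{proof}
Let $P\subset\R^n$ be a convex polytope with interior points, $x\in P$, and $e\in\R^n\setminus\{o\}$. The convex hull of $P$ and $x+e$ is obtained by adding to $P$ pyramids over some of its facets. The pyramid over a facet with outer unit normal $\nu$ has height at most $\langle e,\nu\rangle$. So the volume grows by at most
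$$
\frac1n\,|e|\vol_{n-1}(P|e^\perp),
$$
where $P|e^\perp$ is the projection of $P$ along $e$. By continuity the same holds when $P$ has no interior points. By induction on $n$ and $N$, it follows that the convex hull of a polygonal arc in $\R^n$ with edge vectors $e_1,\dots,e_N$ has volume at most
$$
\frac1{n!}\sum_{i_1<\dots<i_n}\big|\det(e_{i_1},\dots,e_{i_n})\big|=\frac{\vol(Z)}{n!},
$$
where $Z$ is the zonotope $oe_1+\dots+oe_N$. For $n=3$, the mean width of $Z$ is $\sum|e_i|/2=L/2$. Urysohn's inequality states that balls maximize volume among convex bodies of given mean width; see \cite{schneider} for this fact and for the volume of zonotopes. Thus $\vol(Z)\leq\pi L^3/48$, which proves the proposition for polygonal arcs. The general case follows by approximating with inscribed polygons.
\end{proof}

\end{document}
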